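\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

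\begin{document}

\title{Densities for scalar-valued BSDEs via a frequency inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bourguin and Schwarz recently proved that the scalar backward component of a
uniformly elliptic Markovian BSDE has a density at every intermediate time,
provided that the terminal condition is non-constant and the generator does not
depend on the state when $z=0$. We give a short proof of their theorem under
weaker regularity assumptions. We subtract spatially constant solutions from
the decoupling field instead of differentiating it, which leaves a scalar
linear equation. One inequality for a Dirichlet quotient, obtained by
integration by parts, then gives both backward uniqueness and a reverse
Poincar\'e inequality on small balls. These force the critical set of the
decoupling field to be Lebesgue null. The proof uses no Malliavin calculus,
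parabolic systems or Carleman estimates, and it quotes no theorem on unique
continuation or backward uniqueness.
\end{abstract}

\noindent\textbf{Key words and phrases.}
Backward stochastic differential equations; absolute continuity; decoupling
fields; frequency function; unique continuation; backward uniqueness.

\medskip
\noindent\textbf{MSC2020 subject classifications.}
Primary 60H10; Secondary 35B60, 35K58.

\section{Introduction}

Backward stochastic differential equations, in the nonlinear form introduced by
Pardoux and Peng \cite{PP}, describe value processes in control and finance and
represent solutions of semilinear parabolic equations. This paper concerns the
marginal laws of their solutions.

\subsection{Problem and setting}

Let $W$ be a $d$-dimensional Brownian motion and consider
\begin{equation}\label{eq:fbsde}
\left\{
\begin{aligned}
X_t&=x+\int_s^t b(r,X_r)\dd r+\int_s^t\sigma(r,X_r)\dd W_r,\\
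Y_t&=g(X_T)+\int_t^T f(r,X_r,Y_r,Z_r)\dd r-\int_t^T Z_r\cdot\mathrm{d}W_r,
\end{aligned}
\right.
\qquad t\in[s,T],
\end{equation}
with $X$ in $\R^d$ and $Y$ in $\R$. Then $Y_t=v(t,X_t)$ for a deterministic
function $v$, the decoupling field. We ask whether $Y_t$ has a density. When
$\sigma$ is uniformly elliptic, $X_t$ has one, and it is enough to show that
$\nabla v(t,\cdot)\neq0$ almost everywhere.

\subsection{Main result and proof strategy}

Bourguin and Schwarz \cite[Theorem~2.12]{BS} obtained a density for all
intermediate times and all non-constant $g$, under regularity assumptions and
the structural condition $\nabla_xf(t,x,y,0)=0$. Theorem~\ref{thm:main} below
contains their result. It asks for no differentiability of the data, and no
regularity of $f$ in $(t,x)$.

The structural condition says that $f(t,x,y,0)=f_0(t,y)$. Every solution of
$c'=-f_0(t,c)$ is therefore a spatially constant solution of the backward
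equation, and $c(t_0)$ can be prescribed freely. The difference $u=v-c$ has the
same spatial gradient as $v$ and solves a \emph{scalar linear} equation with
bounded coefficients.

We apply one frequency inequality to $u$ with two different weights. With a
fixed weight it gives backward uniqueness, so that $h=v(t_0,\cdot)$ is not
constant. With a Gaussian weight, and with $c(t_0)$ equal to the mean $\kappa_r$
of $h$ over a small ball $B_r$, it gives
\[
r\norm{\nabla h}_{L^2(B_r)}\le C\norm{h-\kappa_r}_{L^2(B_r)} .
\]
This is compatible with the Sobolev--Poincar\'e inequality only if
$\nabla h\ne0$ on a fixed proportion of $B_r$. The critical set of $h$ thus has
no density point.

\subsection{Comparison with the existing literature}

For a one-dimensional state, densities were obtained under sign conditions in
\cite{AKH,AB,MPR}. The idea of replacing such conditions by unique continuation
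and backward uniqueness is due to Bourguin and Schwarz \cite{BS}, and we keep
that plan. Their proof differentiates both the BSDE and the equation for $v$,
and proves Schauder estimates and global bounds for $\nabla v$ and $\nabla^2v$.
It then extends to systems the Carleman-based results of Escauriaza,
Fern\'andez and Vessella \cite{EFV} and of Wu and Zhang \cite{WZ}, and
concludes with the Bouleau--Hirsch criterion. None of these steps is needed
here.

Our tools have a long history. Linearizing the difference of two BSDEs is the
usual route to comparison theorems \cite{KPQ}. Lemma~\ref{lem:bu} is classical
\cite{LM}, and its proof is the Dirichlet quotient method of \cite{AN,BT}. The
Gaussian frequency is due to Poon \cite{Poon}, and Lemma~\ref{lem:freq} is a
form of the commutator computation of \cite{EKPV,Phung}. Subtracting a constant
in order to study critical sets is familiar for elliptic equations \cite{CNV},
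and arguments at density points appear in \cite{BZ,BS}.

The estimate in Lemma~\ref{lem:rp} is essentially that of \cite{EFV}, from
which we also take the time shift $t+a$ and the passage from Gaussian averages
to balls. In \cite{EFV} the frequency method is carried out for the heat
operator, and variable coefficients are treated by a Carleman estimate. Almost
monotone frequencies for Lipschitz coefficients are developed in \cite{HJ,HKM}
for the study of nodal sets. We prove the estimate directly, by integrating one
differential inequality twice. This argument and the reduction to $v-c$ are the
two sources of simplification.

\subsection{Organization of the paper}

Section~\ref{sec:framework} states the theorem, and Section~\ref{sec:reg}
derives the linear equation for $v-c$. Section~\ref{sec:rigidity} shows that
the critical set is null, and Section~\ref{sec:proof} deduces the theorem.
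Section~\ref{sec:app} returns to the two examples of \cite{BS}.

\section{Framework, assumptions, and main theorem}\label{sec:framework}

\subsection{The Markovian framework}

Fix $T>0$, and let $X^{s,x}$ solve the forward equation in \eqref{eq:fbsde}. We
use the notion of solution of \cite{BS}.

\begin{defn}
A \emph{Markovian solution} is a pair of Borel functions
$v\colon[0,T]\times\R^d\to\R$ and $w\colon[0,T]\times\R^d\to\R^d$ such that,
for every $(s,x)$, the processes $Y^{s,x}_t=v(t,X^{s,x}_t)$ and
$Z^{s,x}_t=w(t,X^{s,x}_t)$ solve the backward equation in \eqref{eq:fbsde} and
$\E\int_s^T\abs{Z_t^{s,x}}^2\dd t<\infty$.
\end{defn}

\subsection{Assumptions}

\begin{assumption}\label{ass}
The data satisfy the following conditions.
\begin{itemize}
\item[(H1)] The coefficients $b$ and $\sigma$ are bounded. The drift $b$ is
uniformly Lipschitz in $x$ and uniformly H\"older in $t$. The $d\times d$
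matrix $\sigma$ is Lipschitz in $(t,x)$, and $\sigma\sigma^\tp\ge\lambda I$ for
some $\lambda>0$.
\item[(H2)] The generator $f$ is Borel, and Lipschitz in $(y,z)$ with a
constant $K$ independent of $(t,x)$. Moreover $f(t,x,y,0)=f_0(t,y)$ does not
depend on $x$, and $f_0(\cdot,0)$ is bounded.
\item[(H3)] The terminal condition $g$ is Lipschitz.
\end{itemize}
\end{assumption}

\subsection{Main theorem and remarks}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold, let $(v,w)$ be a Markovian solution, and let $g$
be non-constant. For all $x_0\in\R^d$ and $t\in(0,T)$, the law of $Y_t^{0,x_0}$
is absolutely continuous with respect to Lebesgue measure.
\end{thm}

\begin{rem}
This contains the main theorem of \cite{BS}, whose hypotheses include the
existence of $(v,w)$. In the labels of that paper, \textup{(H1)} follows from
the assumption on the forward flow and \textup{(P1)--(P3)}. Condition
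\textup{(H2)} follows from the bound in \textup{(U2)}, the identity in
\textup{(U3)}, and \textup{(B2)}. Condition \textup{(H3)} follows from
\textup{(U1)}. Regularity of $f$ in $t$ is imposed there only on the strip
$\abs y\le\sup\abs v$, $\abs z\le\sup\abs w$. Composing $f$ with the projection
onto this strip makes it continuous, hence Borel, and changes neither the
solution nor the other properties in \textup{(H2)}.
\end{rem}

\section{Regularity of the decoupling field}\label{sec:reg}

From now on Assumption~\ref{ass} holds and $(v,w)$ is a Markovian solution. Set
\[
A=\tfrac12\sigma\sigma^\tp,\qquad
\Pc=\partial_t+\dv(A\nabla\,\cdot\,),\qquad
\omega(x)=\exp\bigl(-\sqrt{1+\abs x^2}\,\bigr).
\]
The matrix $A$ is bounded, Lipschitz and uniformly elliptic, and
$\abs{\nabla\omega}+\abs{\nabla^2\omega}\le C\omega$. Let $W^{1,2}_p$ be the
space of functions $u$ with $u,\partial_tu,\nabla u,\nabla^2u\in L^p$. The
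domain is $(0,T)\times\R^d$ unless stated otherwise. Elements of $W^{1,2}_2$
are identified with continuous paths in $H^1$.

\subsection{Standard facts}

Let $\Lc=\sum_{i,j}A_{ij}\partial_{ij}+B\cdot\nabla+\gamma$, where $B$ and
$\gamma$ are bounded Borel functions. We use four textbook results.
\begin{itemize}
\item[(F1)] For $1<p<\infty$ and $F\in L^p$, the problem
$(\partial_t+\Lc)u=F$, $u(T)=0$ has a unique solution in $W^{1,2}_p$, and
$\norm u_{W^{1,2}_p}\le C\norm F_{L^p}$ \cite[Chapter~5]{KrylovL}.
\item[(F2)] If $u\in W^{1,2}_p$ with $p>d+2$, then $u$ and $\nabla u$ are
bounded and continuous, and It\^o's formula holds for $u(t,X_t^{s,x})$
\cite[Section~2.10]{KrylovC}.
\item[(F3)] Two square integrable solutions of BSDEs on $[s,T]$ with the same
Lipschitz generator satisfy $\E\abs{Y_s-Y'_s}^2\le C\,\E\abs{Y_T-Y_T'}^2$
\cite[Section~2]{KPQ}.
\item[(F4)] For $t>0$, the random variable $X_t^{0,x_0}$ has a density
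\cite[Chapter~6]{Friedman}.
\end{itemize}
By subtracting the terminal value, (F1) also solves $(\partial_t+\Lc)u=0$ with
any terminal value in $C_c^\infty$. By subtracting the heat extension of the
terminal value, it also gives
\begin{equation}\label{eq:energy}
\norm U_{W^{1,2}_2}\le C\norm{U(T)}_{H^1}
\qquad\text{if } U\in W^{1,2}_2\text{ and }(\partial_t+\Lc)U=0 .
\end{equation}

\subsection{Subtracting a spatially constant solution}

By (H2), for every $t_0\in[0,T]$ and $\kappa\in\R$ the equation
\begin{equation}\label{eq:ode}
c'(t)=-f_0(t,c(t))
\end{equation}
has an absolutely continuous solution on $[0,T]$ with $c(t_0)=\kappa$, and
$\sup\abs c\le C(1+\abs\kappa)$.

\begin{prop}[A scalar linear inequality]\label{prop:lin}
Let $c$ solve \eqref{eq:ode} and set $u=v-c$. Then $u$ is locally bounded,
$\omega u\in W^{1,2}_2$, and $t\mapsto\omega u(t,\cdot)$ is continuous from
$[0,T]$ to $H^1(\R^d)$. There is a constant $M$, independent of $c$, such that
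\begin{equation}\label{eq:ineq}
\abs{\Pc u}\le M(\abs u+\abs{\nabla u})\qquad\text{a.e.}
\end{equation}
\end{prop}

\begin{proof}
Set $F=f(t,x,v,w)-f(t,x,c,0)$ and
\[
(\gamma,\beta)=\frac{F}{u^2+\abs w^2}\,(u,w),
\]
with value $0$ where the denominator vanishes. These Borel functions of $(t,x)$
are bounded by $K$, and $F=\gamma u+\beta\cdot w$. Fix $(s,x)$ and drop the
superscripts. By \eqref{eq:ode}, the pair $(Y-c,Z)$ solves the linear BSDE with
generator
\begin{equation}\label{eq:lingen}
(y,z)\mapsto\gamma(t,X_t)y+\beta(t,X_t)\cdot z
\end{equation}
and terminal value $\psi(X_T)$, where $\psi=g-c(T)$. Writing this equation
forward from its deterministic initial value $u(s,x)$ and applying Gronwall's
lemma shows that $\sup_t\abs{Y_t}$ is square integrable. By (F3), with the zero
solution for comparison, $\abs{u(s,x)}\le C(1+\abs x)$.

Mollify and truncate $\psi$ to obtain uniformly Lipschitz functions
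$\psi_n\in C_c^\infty$ with $\psi_n\to\psi$ pointwise and
$\nabla\psi_n\to\nabla\psi$ a.e. Take $B=b+\sigma\beta$ in $\Lc$, fix $p>d+2$,
and let $u_n\in W^{1,2}_p$ solve $(\partial_t+\Lc)u_n=0$, $u_n(T)=\psi_n$. By
(F2), the pair $(u_n,\sigma^\tp\nabla u_n)(t,X_t)$ solves the BSDE with
generator \eqref{eq:lingen} and terminal value $\psi_n(X_T)$. By (F3) and
dominated convergence, $u_n(s,x)\to u(s,x)$ for every $(s,x)$.

The functions $\omega u_n$ lie in $W^{1,2}_2$ by H\"older's inequality. They
all solve one equation of the same type, with modified bounded $B$ and
$\gamma$, and $\omega\psi_n\to\omega\psi$ in $H^1$. By \eqref{eq:energy} they
converge in $W^{1,2}_2$, hence in $C([0,T];H^1)$. On each time slice the limit
is $\omega u$, by the pointwise convergence. Passing to the limit gives
$(\partial_t+\Lc)u=0$. Since $\nabla A$ is bounded and the bounds on $B$ and
$\gamma$ do not depend on $c$, this implies \eqref{eq:ineq}.
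\end{proof}

\section{PDE rigidity for the shifted decoupling field}\label{sec:rigidity}

\subsection{The frequency inequality}

Let $\xi$ be a vector field and $V$ a function, both bounded and Lipschitz on
$[t_1,t_2]\times\R^d$. Set
\[
\Dc=\partial_t+\xi\cdot\nabla,\qquad S=-\dv(A\nabla\,\cdot\,)+V .
\]
For $U\in W^{1,2}_2((t_1,t_2)\times\R^d)$ define
\[
\Ec=A\nabla U\cdot\nabla U+VU^2,\qquad R=\Dc U-SU,\qquad
H=\int U^2,\qquad E=\int\Ec,\qquad Q=\frac EH .
\]
Here and below, integrals, norms and inner products $\langle\cdot,\cdot\rangle$
are taken in $x$ at a fixed time. With $(\nabla\xi)_{jk}=\partial_j\xi_k$, put
\[
J=(\Dc A)\nabla U\cdot\nabla U-2A\nabla U\cdot(\nabla\xi)\nabla U+(\Dc V)U^2 .
\]

\begin{lem}[Frequency inequality]\label{lem:freq}
If $H>0$ on $[t_1,t_2]$, then $H$ and $Q$ are absolutely continuous and, for
a.e.\ $t$,
\begin{align}
H'&=2QH+\int\bigl(2UR+U^2\dv\xi\bigr),\label{eq:H}\\
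HQ'&\ge\int\Bigl(J+(\Ec-QU^2)\dv\xi-\tfrac12R^2\Bigr).\label{eq:Q}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $U$ is smooth with compact support. Since
$\Dc\nabla U=\nabla\Dc U-(\nabla\xi)\nabla U$, we have
$\Dc\Ec=2A\nabla U\cdot\nabla\Dc U+2VU\,\Dc U+J$. Any compactly supported
Lipschitz function $F$ satisfies $(\int F)'=\int(\Dc F+F\dv\xi)$. Taking
$F=U^2$ and $F=\Ec$, and integrating by parts, gives
\[
H'=2\langle U,\Dc U\rangle+\int U^2\dv\xi,\qquad
E'=2\langle SU,\Dc U\rangle+\int(J+\Ec\dv\xi).
\]
Once integrated in time, these identities are continuous in the $W^{1,2}_2$
norm, so by density they hold for all $U\in W^{1,2}_2$. As
$\langle SU,U\rangle=QH$, the first one is \eqref{eq:H}. The function
$G=SU-QU$ is orthogonal to $U$, and $\Dc U=G+QU+R$. Hence
\[
HQ'=E'-QH'=2\norm G_{L^2}^2+2\langle G,R\rangle
+\int\bigl(J+(\Ec-QU^2)\dv\xi\bigr),
\]
and \eqref{eq:Q} follows from $2G^2+2GR\ge-\frac12R^2$.
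\end{proof}

\subsection{Unique continuation through a reverse Poincar\'e inequality}

In the next lemma $A$ is any symmetric matrix field with the stated properties,
and $\Pc=\partial_t+\dv(A\nabla\,\cdot\,)$.

\begin{lem}[Reverse Poincar\'e inequality]\label{lem:rp}
For every $\Lambda\ge1$ there is $\rho=\rho(d,\Lambda)>0$ with the following
property. Let $0<\delta\le\rho$, and let $A$ be $\Lambda$-Lipschitz on
$[0,\delta]\times B_{3\rho}$ with $A(0,0)=I$. Let
$u\in W^{1,2}_2((0,\delta)\times B_{3\rho})$ satisfy \eqref{eq:ineq} and
\begin{equation}\label{eq:bounds}
\norm{u(t)}_{H^1(B_{3\rho})}\le M,\qquad
\norm{u(t)}_{L^2(B_\rho)}\ge M^{-1}\qquad\text{for all }t\in[0,\delta].
\end{equation}
Then, for every $r\in(0,\rho]$, we have $\norm{u(0)}_{L^2(B_r)}>0$ and
\[
r\norm{\nabla u(0)}_{L^2(B_r)}\le C\norm{u(0)}_{L^2(B_r)},
\qquad C=C(d,\Lambda,M,\delta).
\]
\end{lem}

\begin{proof}
We require $\rho\le1/(8\Lambda)$, so that $\frac12I\le A\le\frac32I$ on the
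cylinder. A second condition on $\rho$ is imposed in Step~1. Fix
$a\in(0,\delta]$ and write $\tau=t+a\le1$. The constants in $O(\cdot)$ depend
only on $d$ and $\Lambda$. Constants denoted by $C$ may also depend on $\rho$,
$M$ and $\delta$, but never on $a$.

\medskip\noindent\emph{Step 1: Gaussian weight.}
Choose $\chi\in C_c^\infty(B_{3\rho})$ with $0\le\chi\le1$ and $\chi=1$ on
$B_{2\rho}$. We apply Lemma~\ref{lem:freq} with
\[
U=e^{-\varphi}\chi u,\qquad
\varphi=\frac{\abs x^2}{8\tau}-\frac d4\log\tau,\qquad
\xi=2A\nabla\varphi=\frac{Ax}{2\tau},\qquad
V=\frac{(2I-A)x\cdot x}{16\tau^2}.
\]
The coefficients matter only on $B_{3\rho}$, and \eqref{eq:bounds} gives
\begin{equation}\label{eq:Hlow}
H\ge M^{-2}\tau^{d/2}e^{-\rho^2/(4\tau)} .
\end{equation}
Note that $V\ge\abs x^2/(32\tau^2)$ and
$e^{-\varphi}\nabla(\chi u)=\nabla U+xU/(4\tau)$. Therefore
\begin{equation}\label{eq:coercive}
\abs{\nabla U}^2+\tau^{-2}\abs x^2U^2+e^{-2\varphi}\abs{\nabla(\chi u)}^2=O(\Ec).
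\end{equation}

Put $\eta=1+\abs x/\tau$. We have $A-I=O(\tau\eta)$, and the derivatives of $A$
are $O(1)$. It follows that
\[
\xi=\frac x{2\tau}+O(\eta\abs x),\qquad
\nabla\xi=\frac I{2\tau}+O(\eta),\qquad
\Dc A=O(\eta),
\]
and then
\[
\Dc V=-\frac{2V}\tau+\frac{2(2I-A)x\cdot\xi-(\Dc A)x\cdot x}{16\tau^2}
=-\frac V\tau+O(\eta V).
\]
Thus $J=-\Ec/\tau+O(\eta\Ec)$ and $\dv\xi=d/(2\tau)+O(\eta)$. The term
$d/(2\tau)$ does not contribute to \eqref{eq:Q}, because $\int(\Ec-QU^2)=0$.
Hence, for some $C_0=C_0(d,\Lambda)$,
\begin{equation}\label{eq:Qgauss}
H\Bigl(Q'+\frac Q\tau\Bigr)\ge-C_0\int\eta\,(\Ec+QU^2)-\frac12\int R^2 .
\end{equation}
We now fix $\rho=\min\{1/(8\Lambda),1/(8C_0)\}$.

\medskip\noindent\emph{Step 2: A differential inequality.}
Since $\partial_t\varphi+A\nabla\varphi\cdot\nabla\varphi=-V-d/(4\tau)$,
expanding $\Pc(e^\varphi U)$ gives
\[
R=e^{-\varphi}\Pc(\chi u)-\frac12\Bigl(\dv\xi-\frac d{2\tau}\Bigr)U
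=e^{-\varphi}\Pc(\chi u)+O(\eta\abs U).
\]
By \eqref{eq:ineq} and \eqref{eq:coercive}, $R^2\le C(U^2+\Ec)$ on $B_{2\rho}$,
where $\chi=1$. On all of $B_{3\rho}$ we have $\eta\le C/\tau$ and
$\abs{\Pc(\chi u)}\le C(\abs u+\abs{\nabla u})$, and so
\begin{equation}\label{eq:crude}
\eta\,(U^2+\Ec+R^2)\le C\tau^{-3}e^{-\abs x^2/(4\tau)}(u^2+\abs{\nabla u}^2).
\end{equation}
Let $s=s(t)\in(0,2\rho]$ be a radius to be chosen, and set
\[
\Theta=\frac{\tau^{-3}e^{-s^2/(4\tau)}}{H}.
\]
Split each integral at $\abs x=s$. Inside, $\eta\le1+s/\tau$ and
$R^2\le C(U^2+\Ec)$. Outside, use \eqref{eq:crude} and \eqref{eq:bounds}. This
gives
\[
\int R^2\le C(1+Q+\Theta)H,\qquad
\int\eta\,(\Ec+QU^2)\le2\Bigl(1+\frac s\tau\Bigr)QH+C\Theta(1+Q)H .
\]
Let $N=1+\tau Q$, so that $N'=\tau(Q'+Q/\tau)$ and $\tau(1+Q)\le N$. Inserting
the last two bounds in \eqref{eq:Qgauss} and \eqref{eq:H}, and using
$\abs{\dv\xi}\le C/\tau$, we obtain
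\begin{equation}\label{eq:system}
(\log N)'\ge-\frac{2C_0s}\tau-C(1+\Theta),\qquad
(\log H)'\le C(1+\Theta)\frac N\tau .
\end{equation}
At $t=\delta$ we have $\tau\ge\delta$. Hence $H(\delta)\ge1/C$ and
$N(\delta)\le C$, by \eqref{eq:Hlow}, \eqref{eq:crude} and \eqref{eq:bounds}.

\medskip\noindent\emph{Step 3: Two integrations.}
First take $s=2\rho$. Then $\Theta\le C$ by \eqref{eq:Hlow}, and
$2C_0s\le\frac12$. Integrating the first inequality in \eqref{eq:system} over
$[t,\delta]$ gives $N\le C\tau^{-1/2}$. Integrating the second then gives
\[
H\ge\exp\bigl(-C\tau^{-1/2}\bigr).
\]
This improvement of \eqref{eq:Hlow} allows the smaller radius
$s=2\rho\tau^{1/5}$, for which
\[
\Theta\le\tau^{-3}\exp\bigl(C\tau^{-1/2}-\rho^2\tau^{-3/5}\bigr)\le C .
\]
Now \eqref{eq:system} gives $(\log N)'\ge-C\tau^{-4/5}$, and the integral of
$\tau^{-4/5}$ over $[0,\delta]$ is at most $5$. Thus $N(0)\le N_0$ for a
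constant $N_0$ independent of $a$. We may assume that $N_0\ge1/\delta$.

\medskip\noindent\emph{Step 4: From Gaussians to balls.}
Given $r\in(0,\rho]$, take $a=r^2/(64N_0)\le\delta$ and work at $t=0$, where
$\tau=a$ and $aE\le N_0H$. The lower bound on $V$ gives
\[
\int\abs x^2U^2\le32a^2E\le\tfrac12r^2H .
\]
By Chebyshev's inequality, $0<H\le2\int_{B_r}U^2\le2a^{d/2}\int_{B_r}u^2$. On
$B_r$ we have $e^{-2\varphi}\ge a^{d/2}e^{-16N_0}$, so \eqref{eq:coercive}
yields
\[
r^2\int_{B_r}\abs{\nabla u}^2\le Ca^{1-d/2}E\le Ca^{-d/2}H\le C\int_{B_r}u^2 .
\qedhere
\]
\end{proof}

\subsection{Backward uniqueness}

We return to $A=\frac12\sigma\sigma^\tp$ on $[0,T]\times\R^d$.

\begin{lem}[Backward uniqueness]\label{lem:bu}
Let $U\in W^{1,2}_2$ satisfy $\abs{\Pc U}\le C(\abs U+\abs{\nabla U})$ a.e. If
$U(T)\neq0$, then $U(t)\neq0$ for every $t\in[0,T]$.
\end{lem}

\begin{proof}
Take $\xi=0$ and $V=0$ in Lemma~\ref{lem:freq}. Then $R=\Pc U$, so
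$\int R^2\le C(1+Q)H$, and $\abs J\le C\Ec$. On any interval $[t,T]$ where
$H>0$, \eqref{eq:Q} and \eqref{eq:H} give
\[
Q'\ge-C(1+Q),\qquad(\log H)'\le C(1+Q).
\]
The first inequality bounds $1+Q$ by $e^{CT}(1+Q(T))$. The second then bounds
$H(t)$ below by a positive constant independent of $t$. Since $H$ is
continuous, it cannot reach $0$.
\end{proof}

\subsection{Zero-set rigidity}

\begin{prop}[The critical set is null]\label{prop:null}
Let $g$ be non-constant and $t_0\in(0,T)$. Then $h=v(t_0,\cdot)$ belongs to
$H^1_\loc(\R^d)$, and $\Uc=\{\nabla h=0\}$ has Lebesgue measure zero.
\end{prop}

\begin{proof}
The regularity of $h$ is part of Proposition~\ref{prop:lin}.

\medskip\noindent\emph{Step 1: $h$ is not a.e.\ constant.}
Suppose that $h=\kappa$ a.e., and let $c$ solve \eqref{eq:ode} with
$c(t_0)=\kappa$. By Proposition~\ref{prop:lin} and the bounds on the
derivatives of $\omega$, the function $U=\omega(v-c)$ satisfies the
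differential inequality of Lemma~\ref{lem:bu}. Since $U(t_0)=0$, we get
$U(T)=0$. Thus $g\equiv c(T)$, a contradiction.

\medskip\noindent\emph{Step 2: There is $\rho_0>0$ such that, if $h$ is not
a.e.\ constant on $B_{\rho_0}(y)$, then $y$ is not a density point of $\Uc$.}
Let $\Gamma=A(t_0,y)^{1/2}$, and use new coordinates $(t,x)$ for the point
$(t_0+t,y+\Gamma x)$. This change preserves density points and the form of
\eqref{eq:ineq}. It replaces $A$ by $\Gamma^{-1}A\Gamma^{-1}$, which equals $I$
at the origin and has a Lipschitz constant $\Lambda\ge1$ independent of $y$.
Let $\rho=\rho(d,\Lambda)$ and $\rho_0=\rho\sqrt{\lambda/2}$. Then
$y+\Gamma B_\rho\supset B_{\rho_0}(y)$. In the new coordinates, which we use for
the rest of this step, $h=v(0,\cdot)$ is therefore not a.e.\ constant on
$B_\rho$.

The distance in $L^2(B_\rho)$ from $v(t,\cdot)$ to the constants is continuous
in $t$ and positive at $t=0$. It is thus bounded below by a positive number on
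some interval $[0,\delta]$ with $0<\delta\le\min\{\rho,T-t_0\}$. For
$r\in(0,\rho]$, let $\kappa_r$ be the mean of $h$ over $B_r$, and let $c_r$ be
the solution of \eqref{eq:ode} equal to $\kappa_r$ at the new time $0$. As $h$
is locally bounded, the $c_r$ are uniformly bounded. By
Proposition~\ref{prop:lin}, all the functions $u=v-c_r$ satisfy \eqref{eq:ineq}
and \eqref{eq:bounds} with one constant $M$. Lemma~\ref{lem:rp} gives
$\norm{h-\kappa_r}_{L^2(B_r)}>0$ and
\[
\norm{\nabla h}_{L^2(B_r)}\le Cr^{-1}\norm{h-\kappa_r}_{L^2(B_r)},
\]
with $C$ independent of $r$. On the other hand, the Sobolev--Poincar\'e
inequality with exponent $q=2d/(d+1)\in[1,2)$ and H\"older's inequality give
\[
\norm{h-\kappa_r}_{L^2(B_r)}\le Cr^{1/2}\norm{\nabla h}_{L^q(B_r)}
\le Cr^{1/2}\abs{B_r\setminus\Uc}^{1/(2d)}\norm{\nabla h}_{L^2(B_r)} .
\]
Together these show that $\abs{B_r\setminus\Uc}\ge r^d/C$ for all
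$r\in(0,\rho]$, which proves the claim.

\medskip\noindent\emph{Step 3: Conclusion.}
Let $\Sigma$ be the set of points having no neighbourhood on which $h$ is a.e.\
constant. By Step~1 and the connectedness of $\R^d$, it is non-empty. Every
point outside $\Sigma$ is a density point of $\Uc$. By Step~2, no point $y$
with $\dist(y,\Sigma)<\rho_0$ is a density point of $\Uc$. Hence $\Sigma$
contains its own $\rho_0$-neighbourhood, and $\Sigma=\R^d$. So $\Uc$ has no
density point at all, and it is null by the Lebesgue density theorem.
\end{proof}

\section{Proof of the main density theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in(0,T)$, set $h=v(t,\cdot)$, and let $F\subset\R$ be a compact null
set. The $C^1$ functions
\[
\phi_n(y)=\int_0^y\bigl(1-n\dist(r,F)\bigr)^+\dd r
\]
tend to $0$ uniformly, while $\phi_n'\to\mathbf 1_F$ boundedly. Letting
$n\to\infty$ in the chain rule $\nabla(\phi_n\circ h)=\phi_n'(h)\nabla h$, in
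the sense of distributions, gives $\mathbf 1_F(h)\nabla h=0$ a.e. By
Proposition~\ref{prop:null}, the set $h^{-1}(F)$ is null. By (F4),
\[
\mathbb P\bigl(Y_t^{0,x_0}\in F\bigr)
=\mathbb P\bigl(X_t^{0,x_0}\in h^{-1}(F)\bigr)=0 .
\]
By inner regularity, the law of $Y_t^{0,x_0}$ vanishes on every Borel null set.
\end{proof}

\section{Applications}\label{sec:app}

Both models of \cite[Section~6]{BS} are covered by Theorem~\ref{thm:main}, and
their smoothness requirements can be dropped. Assume (H1). In each case below a
Markovian solution exists by \cite[Section~4]{KPQ}.

\subsection{Multifactor valuation}

The generator $f=k(t)y+m(t)+\theta(t,x)\cdot z$ satisfies (H2) whenever $k$,
$m$ and $\theta$ are bounded and Borel. The value process therefore has a
density at intermediate times for every non-constant Lipschitz payoff. One
example is the basket put $g(x)=(1-\sum_ie^{x_i})^+$, which is not
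differentiable.

\subsection{The viscous-eikonal model}

Let $f=k(t)y+m(t,x)\bigl(\sqrt{\varepsilon+\abs{B(t,x)z}^2}-\sqrt\varepsilon\,\bigr)$,
where $k$, $m$ and the matrix $B$ are bounded and Borel. Condition (H2) holds
for every $\varepsilon\ge0$. The theorem thus also applies to the unsmoothed
eikonal term $m\abs{Bz}$, with any non-constant Lipschitz $g$.

\begin{thebibliography}{99}

\bibitem{AB} O.~Aboura and S.~Bourguin. Density estimates for solutions to one
dimensional backward SDE's. \emph{Potential Anal.} 38 (2013), 573--587.

\bibitem{AN} S.~Agmon and L.~Nirenberg. Lower bounds and uniqueness theorems
for solutions of differential equations in a Hilbert space. \emph{Comm. Pure
Appl. Math.} 20 (1967), 207--229.

\bibitem{AKH} F.~Antonelli and A.~Kohatsu-Higa. Densities of one-dimensional
backward SDEs. \emph{Potential Anal.} 22 (2005), 263--287.

\bibitem{BT} C.~Bardos and L.~Tartar. Sur l'unicit\'e r\'etrograde des
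\'equations paraboliques et quelques questions voisines. \emph{Arch. Rational
Mech. Anal.} 50 (1973), 10--25.

\bibitem{BS} S.~Bourguin and D.~Schwarz. Densities for scalar-valued BSDEs via
unique continuation and backward uniqueness. arXiv:2610.02106, 2026.

\bibitem{BZ} N.~Burq and C.~Zuily. A note on the uniqueness from sets of
positive measure for time dependent parabolic operators. arXiv:2010.16161.

\bibitem{CNV} J.~Cheeger, A.~Naber and D.~Valtorta. Critical sets of elliptic
equations. \emph{Comm. Pure Appl. Math.} 68 (2015), 173--209.

\bibitem{KPQ} N.~El~Karoui, S.~Peng and M.~C. Quenez. Backward stochastic
differential equations in finance. \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{EFV} L.~Escauriaza, F.~J. Fern\'andez and S.~Vessella. Doubling
properties of caloric functions. \emph{Appl. Anal.} 85 (2006), 205--223.

\bibitem{EKPV} L.~Escauriaza, C.~E. Kenig, G.~Ponce and L.~Vega. Hardy's
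uncertainty principle, convexity and Schr\"odinger evolutions. \emph{J. Eur.
Math. Soc.} 10 (2008), 883--907.

\bibitem{Friedman} A.~Friedman. \emph{Stochastic Differential Equations and
Applications, Vol.~1}. Academic Press, 1975.

\bibitem{HKM} M.~Hallgren, R.~Koirala and Z.~Ma. Structure theory of parabolic
nodal and singular sets. arXiv:2511.11570.

\bibitem{HJ} Y.~Huang and W.~Jiang. The nodal sets of solutions to parabolic
equations. arXiv:2406.05877.

\bibitem{KrylovC} N.~V. Krylov. \emph{Controlled Diffusion Processes}.
Springer, 1980.

\bibitem{KrylovL} N.~V. Krylov. \emph{Lectures on Elliptic and Parabolic
Equations in Sobolev Spaces}. American Mathematical Society, 2008.

\bibitem{LM} J.-L. Lions and B.~Malgrange. Sur l'unicit\'e r\'etrograde dans
les probl\`emes mixtes paraboliques. \emph{Math. Scand.} 8 (1960), 277--286.

\bibitem{MPR} T.~Mastrolia, D.~Possama\"i and A.~R\'eveillac. Density analysis
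of BSDEs. \emph{Ann. Probab.} 44 (2016), 2817--2857.

\bibitem{PP} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic
differential equation. \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Phung} K.~D. Phung. Carleman commutator approach in logarithmic
convexity for parabolic equations. arXiv:1802.05949.

\bibitem{Poon} C.-C. Poon. Unique continuation for parabolic equations.
\emph{Comm. Partial Differential Equations} 21 (1996), 521--539.

\bibitem{WZ} J.~Wu and L.~Zhang. Backward uniqueness for general parabolic
operators in the whole space. \emph{Calc. Var. Partial Differential Equations}
58 (2019).

\end{thebibliography}

\end{document}
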